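\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Zbar}{\overline{Z}}

\begin{document}
\title{Large deviations for the branching random walk with heavy-tailed associated random walk -- a short martingale proof}
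\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Stonner's extension of Nagaev's theorem to the branching random walk. Let $Z_n=\sum_{|u|=n}\e^{-V_u}\delta_{V_u}$, and suppose that the associated random walk $(S_n)$ has drift $c$ and a regularly varying tail. The theorem says that $Z_n((nc+t_n,\infty))/(n\Prob(S_1>t_n))$ converges in $L^1$ to the limit of Biggins' martingale. We derive both of its cases from one inequality for martingale increments, without stopping lines, renewal theory or a change of measure. The argument also weakens the growth condition in the first case and yields almost sure convergence in the second.

\smallskip
\noindent\textbf{MSC:} 60J80 $\cdot$ 60F10
\end{abstract}

\section{Introduction}
The purpose of this article is to simplify the proof of a large deviation theorem of Stonner \cite{Sto26}. Its classical counterpart is Nagaev's theorem \cite{Nag79}. If the steps of a random walk $(S_n)$ have mean $c$, variance $\sigma^2$, a finite moment of some order larger than $2$, and a right tail that varies regularly with index $-p<-2$, then
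\begin{equation}\label{eq:intro-rw}
 \Prob(S_n>nc+t_n)\sim n\Prob(S_1>t_n)
\end{equation}
whenever $t_n\ge a\sigma\sqrt{n\log n}$ for some $a>\sqrt{p-2}$.

Consider now a branching random walk with positions $V_u$, and give each particle $u$ the weight $\e^{-V_u}$. In the normalization used below, the expected weight of the $n$-th generation to the right of $x$ equals $\Prob(S_n>x)$, where $(S_n)$ is the \emph{associated random walk}. Stonner showed that \eqref{eq:intro-rw} carries over from the expected weight to the weight itself:
\begin{equation}\label{eq:intro-brw}
 \frac1{n\Prob(S_1>t_n)}\sum_{|u|=n}\e^{-V_u}\one\{V_u>nc+t_n\}\longrightarrow W\quad\text{in }L^1,
\end{equation}
with $W$ the limit of \emph{Biggins' martingale}. The result has two cases. In the first, $t_n$ may not grow too fast. In the second, a moment condition is placed on the far right part of the first generation.

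The only proof we know of is the one in \cite{Sto26}. It cuts the tree along a first-passage line, discards late passages and large overshoots, and then applies a different weak law of large numbers in each case. It draws on Nerman's martingale, on growth theorems for general branching processes and, in the second case, on a long moment computation with the spinal decomposition.

We cut the tree at a deterministic generation $k$ instead. The error made by conditioning on that generation is exponentially small in $k$, which settles the first case. The new observation is that, in the second case, the error is exponentially small even \emph{relative to the mean}, uniformly in the generation and in the level (Proposition \ref{prop:fluct}). The reason is that the moment condition survives convolution, by Minkowski's inequality. Apart from textbook facts, we use only \eqref{eq:intro-rw} and the von Bahr--Esseen inequality.

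The tools are well known. Conditioning on an intermediate generation comes from the work of Asmussen and Kaplan \cite{AK76} and Biggins \cite{Big90} on central limit theorems; see also \cite[Section 5.1]{GL16}. Bounding martingale increments one generation at a time is the standard route to $L^\gamma$-convergence of Biggins' martingale \cite{Big92,AIPR09}. From \cite{Sto26} we keep the idea of evaluating a conditional mean by Nagaev's theorem, and of using convergence of expectations to obtain convergence in $L^1$.

\subsection{Notation and overview}
Let $y_+\coloneqq\max\{y,0\}$, and let $\|\cdot\|_\gamma$ be the norm of $L^\gamma$. The letter $C$ stands for a finite positive constant that may change from line to line. It depends only on the reproduction law and on the exponent $\gamma$ introduced below.

Section \ref{sec:results} contains the model and the theorem. In Section \ref{sec:proof} we deduce the theorem from Proposition \ref{prop:fluct}, which is proved in Section \ref{sec:fluct}. Appendix \ref{sec:as} treats almost sure convergence and is not needed for the theorem.

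\section{Model setup and main results}\label{sec:results}
\subsection{Branching random walk}
Let $\xi=\sum_{i=1}^N\delta_{X_i}$ be a point process on $\R$, where $N=\infty$ is allowed. Attach to every finite word $u$ over $\N$ an independent copy $\xi_u=\sum_{i=1}^{N(u)}\delta_{X_i(u)}$ of $\xi$. The empty word $\varnothing$ is a particle at $V_\varnothing=0$. A particle $u$ has the children $ui$, $i\le N(u)$, located at $V_{ui}=V_u+X_i(u)$. The generation of $u$ is its length $|u|$, and sums over $|u|=n$ run over the particles of generation $n$. Let $\F_n$ be generated by the reproduction of the words of length less than $n$. Put
\[
 m(\theta)\coloneqq\bbE\Big[\sum_{|u|=1}\e^{-\theta V_u}\Big],\qquad
 Z_n\coloneqq\sum_{|u|=n}\e^{-V_u}\delta_{V_u},\qquad
 \Zbar_n(x)\coloneqq Z_n((x,\infty)),\qquad W_n\coloneqq Z_n(\R).
\]

\subsection{Assumptions and result statement}
The assumptions are those of \cite{Sto26}, with the same labels. The first is
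\begin{equation}\tag{A1}\label{A1}
 m(1)=1\quad\text{and}\quad m(\theta)=\infty\text{ for }\theta<1.
\end{equation}
Then $(W_n)$ is a non-negative martingale, whose almost sure limit we call $W$, and $F\coloneqq\bbE[Z_1(\cdot)]$ is a probability measure. Under $\Prob$, let $(S_n)_{n\ge0}$ be a random walk with $S_0=0$ and step distribution $F$. Write
\[
 \Fbar(x)\coloneqq\Prob(S_1>x),\qquad G_n(x)\coloneqq\Prob(S_n>x).
\]
We further require
\begin{gather}
 c\coloneqq\E[S_1]\in(0,\infty),\tag{A2}\label{A2}\\
 \bbE[W_1^\gamma]<\infty\text{ and }m(\gamma)<1\text{ for some }\gamma\in(1,2),\tag{A3}\label{A3}\\
 \Fbar\text{ is regularly varying at }\infty\text{ with index }-p<-2.\tag{A4}\label{A4}
\end{gather}
By \eqref{A4} and $\E[\e^{-(\gamma-1)S_1}]=m(\gamma)<\infty$, all absolute moments of $S_1$ of positive order less than $p$ are finite. Let $\sigma^2\in(0,\infty)$ be its variance. The second case of the theorem uses the additional condition
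\begin{equation}\tag{A5}\label{A5}
 \|\Zbar_1(t)\|_\gamma\in\cO(\Fbar(t))\quad\text{as }t\to\infty.
\end{equation}
As in \cite{Sto26}, we take the same $\gamma$ in \eqref{A3} and \eqref{A5}. Both conditions persist when $\gamma>1$ is lowered.

\begin{Thm}\label{thm:main}
Let \eqref{A1}--\eqref{A4} hold, let $a>\sqrt{p-2}$, and let $t_n\ge a\sigma\sqrt{n\log n}$ for all $n\in\N$. Suppose that
\begin{enumerate}[(I)]
 \item $\log t_n\in o(n)$, or
 \item \eqref{A5} holds.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
 \frac{\Zbar_n(nc+t_n)}{n\Fbar(t_n)}\longrightarrow W\quad\text{in }L^1\text{ as }n\to\infty.
\end{equation}
In case \textup{(II)} there is convergence in $L^q$ for every $q<\gamma$.
\end{Thm}

\begin{Rem}
(a) Theorem \ref{thm:main} contains \cite[Theorem 2.5]{Sto26}. Condition (I) of that theorem asks, among other things, for a sequence $r(n)\in o(n)$ such that $\e^{-\lambda r(n)}\in\cO(n\Fbar(t_n))$ for a certain constant $\lambda>0$. This gives $0\le-\log\Fbar(t_n)\le\lambda r(n)+\log n+\cO(1)$. By \eqref{A4},
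\begin{equation}\label{eq:log}
 -\log\Fbar(t)\sim p\log t\quad\text{as }t\to\infty,
\end{equation}
so our condition (I) follows, as already noted in \cite[Remark 2.6(c)]{Sto26}. In case (II), the range of exponents in \cite{Sto26} is $q<2-\gamma^{-1}$, and $2-\gamma^{-1}<\gamma$.

\smallskip\noindent
(b) In \cite[Remark 2.6(b)]{Sto26} it is suggested that \eqref{eq:main} should hold almost surely under suitable conditions. Appendix \ref{sec:as} shows that \eqref{A5} suffices for this, and also for convergence in $L^\gamma$.
\end{Rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
From now on \eqref{A1}--\eqref{A4} are in force, and $a$ and $(t_n)$ are as in the theorem.

\subsection{Preliminaries}
Conditioning on one generation at a time gives the many-to-one formula (see e.g.\ \cite{Shi15}). For measurable $f\ge0$ and $0\le k\le n$ it reads
\begin{equation}\label{eq:m21}
 \bbE\Big[\int f\,\dd Z_n\,\Big|\,\F_k\Big]=\int\E[f(y+S_{n-k})]\,Z_k(\dd y).
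\end{equation}
In particular, $\bbE[Z_n(\cdot)]$ is the law of $S_n$, and
\begin{equation}\label{eq:mtheta}
 \bbE\Big[\sum_{|u|=n}\e^{-\theta V_u}\Big]=m(\theta)^n .
\end{equation}
We quote two classical results.

\begin{Thm}[{Nagaev's theorem, \cite[Theorem 1.9]{Nag79}; see also \cite{DDS08}}]\label{thm:nagaev}
Let $(S_n)$ be a random walk whose steps have mean $c$, variance $\sigma^2$, a finite absolute moment of some order larger than $2$, and a tail $\Fbar$ satisfying \eqref{A4}. For every $a>\sqrt{p-2}$,
\[
 \sup_{t\ge a\sigma\sqrt{n\log n}}\Big|\frac{\Prob(S_n>nc+t)}{n\Fbar(t)}-1\Big|\longrightarrow0\quad\text{as }n\to\infty.
\]
\end{Thm}
This is the usual statement for $(S_n-nc)/\sigma$, combined with $\Fbar(t+c)\sim\Fbar(t)$.

\begin{Lemma}[von Bahr--Esseen inequality, \cite{BE65}]
If $U_1,\dots,U_l$ are independent and centered and $1\le\gamma\le2$, then $\bbE|\sum_iU_i|^\gamma\le2\sum_i\bbE|U_i|^\gamma$.
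\end{Lemma}
We apply it to countably many independent $U_i\ge0$ with $\sum_i\bbE[U_i]<\infty$, in the form
\begin{equation}\label{eq:vbe}
 \bbE\Big|\sum_i\big(U_i-\bbE[U_i]\big)\Big|^\gamma\le4\sum_i\bbE[U_i^\gamma].
\end{equation}
For finite sums this follows from $|v-w|^\gamma\le v^\gamma+w^\gamma$ for $v,w\ge0$ and Jensen's inequality. Fatou's lemma extends it to infinite sums.

\subsection{Overview}
Abbreviate $x_n\coloneqq nc+t_n$ and $b_n\coloneqq n\Fbar(t_n)$, so that $G_n(x_n)\sim b_n$ by Theorem \ref{thm:nagaev}. We compare $\Zbar_n(x_n)$ with its conditional mean given $\F_k$. In Part 1 we show that this mean is asymptotic to $b_nW$ whenever $k\to\infty$ and $k\in o(n)$. In Part 2 we choose $k$ so that the following estimate makes the difference negligible. Set $\rho\coloneqq m(\gamma)^{1/(2\gamma)}\in(0,1)$.

\begin{Prop}\label{prop:fluct}
For all integers $0\le k\le n$ and all $x\in\R$,
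\begin{equation}\label{eq:abs}
 \big\|\Zbar_n(x)-\bbE[\Zbar_n(x)\,|\,\F_k]\big\|_\gamma\le C\rho^k.
\end{equation}
If \eqref{A5} holds, then also
\begin{equation}\label{eq:rel}
 \big\|\Zbar_n(x)-\bbE[\Zbar_n(x)\,|\,\F_k]\big\|_\gamma\le C\rho^k\,G_n(x).
\end{equation}
\end{Prop}
The proof is given in Section \ref{sec:fluct}. Letting $x\to-\infty$ in \eqref{eq:abs} yields $\|W_n-W_k\|_\gamma\le C\rho^k$ by monotone convergence and Fatou's lemma. This recovers the known fact that $W_k\to W$ in $L^\gamma$.

\subsection{Proof of Theorem \ref{thm:main} -- Part 1: The conditional mean}
\begin{Lemma}\label{lem:mean}
If $k=k_n\to\infty$ and $k_n\in o(n)$, then $\bbE[\Zbar_n(x_n)\,|\,\F_k]/b_n\to W$ in $L^1$.
\end{Lemma}
\begin{proof}
By \eqref{eq:m21},
\begin{equation}\label{eq:g}
 \frac{\bbE[\Zbar_n(x_n)\,|\,\F_k]}{b_n}-W_k=\int(g_n-1)\,\dd Z_k,
 \qquad\text{where}\quad g_n(y)\coloneqq\frac{G_{n-k}(x_n-y)}{b_n}.
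\end{equation}
Since $\bbE[Z_k(\cdot)]$ is the law of $S_k$, the $L^1$-norm of this integral is at most
\[
 \E|g_n(S_k)-1|=\big(\E[g_n(S_k)]-1\big)+2\,\E\big[(1-g_n(S_k))_+\big].
\]
Here $\E[g_n(S_k)]=G_n(x_n)/b_n\to1$. For the last term let $y_n\coloneqq kc-\sqrt n$. Theorem \ref{thm:nagaev}, together with $k\in o(n)$, $\sqrt n\in o(t_n)$ and \eqref{A4}, gives
\[
 g_n(y_n)=\frac{\Prob\big(S_{n-k}>(n-k)c+t_n+\sqrt n\big)}{n\Fbar(t_n)}
 \sim\frac{(n-k)\Fbar(t_n+\sqrt n)}{n\Fbar(t_n)}\longrightarrow1.
\]
As $g_n$ is non-negative and non-decreasing, Chebyshev's inequality shows that
\[
 \E\big[(1-g_n(S_k))_+\big]\le|1-g_n(y_n)|+\Prob(S_k<y_n)\le|1-g_n(y_n)|+\frac{k\sigma^2}{n}\longrightarrow0.
\]
The lemma follows because $W_k\to W$ in $L^1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} -- Part 2: Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:mean}, \eqref{eq:main} follows once we find $k_n\to\infty$ with $k_n\in o(n)$ and
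\[
 \Delta_n\coloneqq b_n^{-1}\big\|\Zbar_n(x_n)-\bbE[\Zbar_n(x_n)\,|\,\F_{k_n}]\big\|_\gamma\longrightarrow0.
\]
In case (I) take $k_n\coloneqq\lceil\log\Fbar(t_n)/\log\rho\rceil$. By \eqref{eq:log}, $k_n\to\infty$ and $k_n\in o(n)$. Since $\rho^{k_n}\le\Fbar(t_n)$, the bound \eqref{eq:abs} gives $\Delta_n\le C/n$.

In case (II) take $k_n\coloneqq\lceil\sqrt n\,\rceil$. Then \eqref{eq:rel} gives $\Delta_n\le C\rho^{k_n}G_n(x_n)/b_n\to0$. Moreover, \eqref{eq:rel} with $k=0$ yields
\begin{equation}\label{eq:moment}
 \|\Zbar_n(x)\|_\gamma\le C\,G_n(x)\quad\text{for all }n\ge0,\ x\in\R.
\end{equation}
So $\Zbar_n(x_n)/b_n$ is bounded in $L^\gamma$. As it converges in $L^1$, it converges in $L^q$ for all $q<\gamma$.
\end{proof}

\section{Proof of Proposition \ref{prop:fluct}}\label{sec:fluct}
\begin{proof}[Proof of Proposition \ref{prop:fluct}]
Fix $n$ and $x$. By \eqref{eq:m21},
\[
 M_j\coloneqq\bbE[\Zbar_n(x)\,|\,\F_j]=\sum_{|u|=j}\e^{-V_u}G_{n-j}(x-V_u),\qquad0\le j\le n,
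\]
and $M_n=\Zbar_n(x)$. It suffices to bound $\|M_{j+1}-M_j\|_\gamma$ by $C\rho^j$, and under \eqref{A5} by $C\rho^jG_n(x)$. Summing over $k\le j<n$ then gives \eqref{eq:abs} and \eqref{eq:rel}.

\medskip\noindent
\textbf{Step 1:} \emph{The increments.}
For $j<n$ and $y\in\R$ define
\begin{equation}\label{eq:Y}
 Y_j(y)\coloneqq\int G_{n-j-1}(x-y-z)\,Z_1(\dd z)=\int\Zbar_1(x-s-y)\,\Prob(S_{n-j-1}\in\dd s),
\end{equation}
where the second equality is Fubini's theorem. Let $Y_j^u(y)$ be the same quantity built from $\xi_u$ in place of $\xi_\varnothing$. Grouping the particles of generation $j+1$ by their parents, we get
\[
 M_{j+1}=\sum_{|u|=j}\e^{-V_u}Y_j^u(V_u).
\]
Given $\F_j$, these summands are independent and non-negative, and their means add up to $M_j$. Applying \eqref{eq:vbe} conditionally on $\F_j$ and taking expectations yields
\begin{equation}\label{eq:incr}
 \|M_{j+1}-M_j\|_\gamma^\gamma\le4\,\bbE\Big[\sum_{|u|=j}\e^{-\gamma V_u}\psi_j(V_u)^\gamma\Big],
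 \qquad\text{where}\quad\psi_j(y)\coloneqq\|Y_j(y)\|_\gamma.
\end{equation}
Since $Y_j(y)\le W_1$, \eqref{A3} and \eqref{eq:mtheta} bound the right-hand side by $Cm(\gamma)^j\le C\rho^{\gamma j}$. This proves \eqref{eq:abs}.

\medskip\noindent
\textbf{Step 2:} \emph{The relative bound.}
Assume \eqref{A5} and put $\eps\coloneqq(\gamma-1)/(2\gamma)$. We first check that
\begin{equation}\label{eq:shift}
 \|\Zbar_1(s-y)\|_\gamma\le C\e^{\eps y_+}\Fbar(s)\quad\text{for all }s,y\in\R.
\end{equation}
By monotonicity we may take $y\ge0$. By \eqref{A4} and \eqref{A5} there is $s_0>0$ with $\|\Zbar_1(s/2)\|_\gamma\le C\Fbar(s)$ for $s\ge s_0$. This covers $s\ge s_0+2y$, because then $s-y\ge s/2$. If $s<s_0+2y$, then $\Fbar(s)\ge\Fbar(s_0+2y)\ge C^{-1}\e^{-\eps y}$ by \eqref{eq:log}, while the left-hand side of \eqref{eq:shift} is at most $\|W_1\|_\gamma$. So \eqref{eq:shift} holds.

Now apply Minkowski's integral inequality to the last expression in \eqref{eq:Y}. With \eqref{eq:shift} it gives
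\[
 \psi_j(y)\le C\e^{\eps y_+}\int\Fbar(x-s)\,\Prob(S_{n-j-1}\in\dd s)=C\e^{\eps y_+}G_{n-j}(x).
\]
The probabilities $\Prob(S_j\ge0)$ are positive and tend to $1$ because $c>0$, so they are bounded away from $0$. As $G_n(x)\ge\Prob(S_j\ge0)\,G_{n-j}(x)$, we obtain $\psi_j(y)\le C\e^{\eps y_+}G_n(x)$. Insert this into \eqref{eq:incr}, and use $\e^{-\gamma y+\gamma\eps y_+}\le\e^{-\gamma y}+\e^{-(\gamma+1)y/2}$ and \eqref{eq:mtheta}, to get
\[
 \|M_{j+1}-M_j\|_\gamma^\gamma\le C\,G_n(x)^\gamma\Big(m(\gamma)^j+m\big(\tfrac{\gamma+1}2\big)^j\Big)\le C\,G_n(x)^\gamma\rho^{\gamma j}.
\]
In the last step we used the Cauchy--Schwarz bound $m(\frac{\gamma+1}2)\le\sqrt{m(1)m(\gamma)}=\rho^\gamma$. This proves \eqref{eq:rel}.
\end{proof}

\appendix
\section{Almost sure convergence in case (II)}\label{sec:as}
\begin{Thm}
In case \textup{(II)} of Theorem \ref{thm:main}, the convergence \eqref{eq:main} holds almost surely and in $L^\gamma$.
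\end{Thm}
\begin{proof}
Let $n$ be large, put $k\coloneqq\lceil(\log n)^2\rceil$ and $s_n\coloneqq t_n/k$, and define $g_n$ by \eqref{eq:g}. Note that $s_n\to\infty$ and $kc+s_n\in o(t_n)$. Hence Theorem \ref{thm:nagaev}, with $a$ replaced by some $a'\in(\sqrt{p-2},a)$, and \eqref{A4} give
\[
 \eta_n\coloneqq\sup_{|y|\le s_n}|g_n(y)-1|\longrightarrow0.
\]
Since $g_n$ is non-decreasing with values in $[0,b_n^{-1}]$, we have
\[
 |g_n(y)-1|\le\eta_n+\one\{y<-s_n\}+b_n^{-1}\one\{y>s_n\}\quad\text{for all }y\in\R.
\]
By Doob's inequality, $W^*\coloneqq\sup_jW_j$ lies in $L^\gamma$. A particle to the left of $-s_n$ forces $W^*>\e^{s_n}$. Therefore \eqref{eq:g} implies
\[
 \Big|\frac{\Zbar_n(x_n)}{b_n}-W_k\Big|\le W^*\big(\eta_n+\one\{W^*>\e^{s_n}\}\big)+R_n,
\]
where
\[
 R_n\coloneqq b_n^{-1}\Big(\big|\Zbar_n(x_n)-\bbE[\Zbar_n(x_n)\,|\,\F_k]\big|+\Zbar_k(s_n)\Big).
\]
The term involving $W^*$ tends to $0$, and $W_k$ tends to $W$, almost surely and in $L^\gamma$.

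It remains to treat $R_n$. Potter's bound \cite[Theorem 1.5.6]{BGT87} says that $\Fbar(t/\lambda)\le2\lambda^{p+1}\Fbar(t)$ if $\lambda\ge1$ and $t/\lambda$ is large enough. Together with \eqref{eq:moment} and a union bound over the $k$ steps, it gives
\[
 \|\Zbar_k(s_n)\|_\gamma\le C\,G_k(s_n)\le Ck\Fbar(t_n/k^2)\le Ck^{2p+3}\Fbar(t_n).
\]
With \eqref{eq:rel} we obtain $\|R_n\|_\gamma\le C(\rho^k+k^{2p+3}/n)$. Since $\gamma>1$, the sequence $\bbE[R_n^\gamma]$ is summable. Hence $R_n\to0$ almost surely and in $L^\gamma$.
\end{proof}

\end{document}
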